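\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\integer}{\mathbb Z}
\newcommand{\res}{\mathcal R}
\newcommand{\ext}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\db}{\dot{\mathcal B}}
\newcommand{\df}{\dot{\mathcal F}}
\newcommand{\dm}{\dot M}
\newcommand{\locint}{L^1_{\rm loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A pointwise proof of trace theorems]{A pointwise proof of the trace theorems for Besov, Triebel-Lizorkin and Sobolev spaces on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

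\begin{document}

\begin{abstract}
Saksman and Soto identified the traces of Besov, Triebel-Lizorkin and Haj\l asz-Sobolev spaces on Ahlfors regular subsets of a metric space. We give a short proof of their theorems, for the full range of parameters and for both homogeneous and non-homogeneous spaces. The trace is a limit of ball averages, and the extension is given by an explicit formula. Both are estimated pointwise, and the norms are then compared by Fubini's theorem. The only results quoted in the proof are the Lebesgue differentiation theorem and the maximal theorems of Hardy-Littlewood and Fefferman-Stein.
\end{abstract}

\maketitle

\section{Introduction}

Restriction to a set of lower dimension costs a definite amount of smoothness. The model result is Gagliardo's theorem \cite{Ga}: for $1<p<\infty$, the trace space of $W^{1,p}(\R^d)$ on a hyperplane is $B^{1-1/p}_{p,p}(\R^{d-1})$. For $1\le p<\infty$ and $s>1/p$, the Besov spaces $B^s_{p,q}$ and the Triebel-Lizorkin spaces $F^s_{p,q}$ also lose $1/p$ derivatives, their traces being $B^{s-1/p}_{p,q}$ and $B^{s-1/p}_{p,p}$ respectively \cite{T}. The basic reference for traces on Ahlfors regular subsets of $\R^d$ is \cite{JW}.

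These spaces have counterparts on doubling metric measure spaces \cite{H,KYZ,GKZ,BSS,S}, and Saksman and Soto \cite{SS} proved that the trace theorems survive in that setting. The purpose of this paper is to give a short and self-contained proof of their results. We start from the definitions used in \cite{SS}, which are recalled in Section \ref{se:prelim}.

Let $(Z,d,\mu)$ be $Q$-Ahlfors regular, that is, $\mu(B(\xi,r))\approx\min(r,\diam Z)^Q$. Let $F\subset Z$ be a closed set with more than one point, which is $\lambda$-Ahlfors regular with respect to its $\lambda$-Hausdorff measure $\nu$. Here $0<\lambda\le Q$, and $\gamma:=Q-\lambda$ denotes the codimension.

\begin{theorem}\label{th:besov}
For $0<s<1$, $\max(Q/(\lambda+s),\gamma/s)<p<\infty$ and $0<q\le\infty$, there are bounded linear operators
\[
\res\colon\db^s_{p,q}(Z)\to\db^{s-\gamma/p}_{p,q}(F),\qquad \ext\colon\db^{s-\gamma/p}_{p,q}(F)\to\db^s_{p,q}(Z)
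\]
with the following properties.

{\rm (i)} If $f$ is continuous, then $\res f=f_{|F}$. For every $f$ in the domain of $\res$,
\[
\lim_{r\to0}\fint_{B(\eta,r)}|f-\res f(\eta)|\,d\mu=0\quad\text{for $\nu$-almost every }\eta\in F.
\]

{\rm (ii)} $\res(\ext f)=f$ $\nu$-almost everywhere, for every $f$ in the domain of $\ext$.
\end{theorem}

The next two theorems require $F$ to be thin.

\begin{definition}
$F$ is \emph{porous} if, for some $c>0$, every ball $B$ of radius $r<\diam Z$ that meets $F$ contains a ball of radius $cr$ that misses $F$.
\end{definition}

Porosity forces $\gamma>0$ (see Section \ref{se:regularity}), and we use it in no other way.

\begin{theorem}\label{th:triebel}
Let $F$ be porous, let $s$ and $p$ be as in Theorem \ref{th:besov}, and let $Q/(Q+s)<q\le\infty$. Then {\rm (i)} and {\rm (ii)} hold for a pair of bounded linear operators
\[
\res\colon\df^s_{p,q}(Z)\to\db^{s-\gamma/p}_{p,p}(F),\qquad \ext\colon\db^{s-\gamma/p}_{p,p}(F)\to\df^s_{p,q}(Z).
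\]
\end{theorem}

\begin{theorem}\label{th:sobolev}
Let $F$ be porous and $\max(Q/(\lambda+1),\gamma)<p<\infty$. Then {\rm (i)} and {\rm (ii)} hold for a pair of bounded linear operators
\[
\res\colon\dm^{1,p}(Z)\to\db^{1-\gamma/p}_{p,p}(F),\qquad \ext\colon\db^{1-\gamma/p}_{p,p}(F)\to\dm^{1,p}(Z).
\]
\end{theorem}

\begin{theorem}\label{th:nonhom}
Theorems \ref{th:besov}, \ref{th:triebel} and \ref{th:sobolev} remain true when all the spaces are replaced by their non-homogeneous versions.
\end{theorem}

As far as we know, \cite{SS} contains the only earlier proof of these statements in the full range. Marcos \cite{Mar} obtained a Besov trace theorem for $p>1$ and $q\ge1$ by interpolation. Traces on boundaries of domains are treated in \cite{Mal} for Newtonian spaces and in \cite{CK} for Besov spaces, and Chikalov \cite{Ch} treats the endpoint $s=\gamma/p$.

The proof in \cite{SS} takes place on a hyperbolic filling of $Z$ adapted to $F$. It rests on the retraction theorems of \cite{BSS,S}, which recover a function from a sequence on the edges of the filling. Property (ii) is checked for Lipschitz functions and then extended by a density theorem, and by real interpolation when $q=\infty$. The pointwise meaning of the trace comes from a bound on the Hausdorff dimension of the non-Lebesgue points.

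None of these steps is needed here. With $\rho:=\dist(\cdot,F)$ and $\phi(a):=\min(1,\max(3-a,0))$, our extension is
\begin{equation}\label{eq:formula}
\ext f(\xi)=\frac{\int_F\phi\big(d(\xi,\eta)/\rho(\xi)\big)f(\eta)\,d\nu(\eta)}{\int_F\phi\big(d(\xi,\eta)/\rho(\xi)\big)\,d\nu(\eta)},\qquad \xi\notin F,
\end{equation}
in all the homogeneous cases. In the non-homogeneous cases it is multiplied by a cut-off. We write down a Haj\l asz-type gradient of $\ext f$ that is valid at \emph{every} point of $Z$ and is controlled with respect to \emph{both} $\mu$ and $\nu$. This one gradient gives the boundedness of $\ext$, property (ii) for all $f$ at once, and the non-homogeneous estimates.

The tools have precedents. Extension by averages over balls of radius comparable to $\rho$ is the method of \cite{JW}, used in metric spaces in \cite{Sh,HIT,Mar,Mal}. The kernel in \eqref{eq:formula}, which replaces a Whitney partition of unity, comes from Bru\`e, Di Marino and Stra \cite[Section 4.1]{BDS}, who applied it to Lipschitz functions. Pointwise gradients go back to \cite{H,KYZ}, and were applied to trace and extension problems in \cite{HM,HIT}. Proposition \ref{pr:gradient} is known \cite{BSS,S,GKZ}, and we reprove it in the appendix. Lemma \ref{le:weight} is an integrability condition of Aikawa's type \cite{Ai}; it takes over the role of \cite[Theorem 13.7]{FJ} and \cite[Lemma 4.1]{SS}.

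The proof also covers the version of the theorems in \cite[Section 6.1]{SS}, where Ahlfors regularity is relaxed to a codimension condition. This is explained in the appendix.

\section{Preliminaries}\label{se:prelim}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the spaces and the indices, and $a\approx b$ if also $b\lesssim a$. Balls are open, $f_B=\fint_Bf$ is the mean of $f$ on $B$, and $\locint$ consists of the functions integrable on every ball.

Let $(Y,d,m)$ stand for $(Z,d,\mu)$ or $(F,d,\nu)$, with $D=Q$ or $D=\lambda$ respectively. The measure $m$ is Borel regular, and is positive and finite on balls. We regard $\nu$ also as a measure on $Z$. Of Ahlfors regularity we use only the two consequences
\begin{align}
m(B(\xi,tr))&\lesssim t^D\,m(B(\xi,r)) &&(\xi\in Y,\ r>0,\ t\ge1),\label{eq:doubling}\\
\mu(B(\eta,r))&\approx r^\gamma\,\nu(B(\eta,r)) &&(\eta\in F,\ 0<r\le16\diam F).\label{eq:codim}
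\end{align}

We quote the following standard consequences of \eqref{eq:doubling}. If $f\in\locint(Y)$, almost every $\xi$ is a Lebesgue point, meaning that $\fint_{B(\xi,r)}|f-f(\xi)|\,dm\to0$ as $r\to0$. The maximal operator $\mathcal Mh(\xi):=\sup_r\fint_{B(\xi,r)}|h|\,dm$ is bounded on $L^a$ for $1<a<\infty$ \cite[Chapters 1 and 2]{He}. Acting termwise on sequences, it is bounded on $L^a(\ell^b)$ for $1<a<\infty$ and $1<b\le\infty$ \cite[Theorem 1.2]{GLY}.

For a sequence $h=(h_k)_{k\in\integer}$ of measurable functions $Y\to[0,\infty]$, put
\[
\|h\|_{\I^s_{p,q}(Y)}:=\big\|\big(2^{ks}\|h_k\|_{L^p(m)}\big)_k\big\|_{\ell^q},\qquad
\|h\|_{\J^s_{p,q}(Y)}:=\big\|\,\|(2^{ks}h_k)_k\|_{\ell^q}\big\|_{L^p(m)}.
\]
Missing terms of a sequence are taken to be zero. Let $\A$ be either of these quasi-norms and $\tau:=\min(1,p,q)$. Then $\|h_k\|_{L^p}\le2^{-ks}\|h\|_\A$. Moreover $\|\cdot\|_\A^\tau$ is countably subadditive, and shifting the index by $i$ multiplies $\|\cdot\|_\A$ by $2^{-is}$. Hence, for $a_i\ge0$,
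\begin{equation}\label{eq:shift}
\Big\|\Big(\sum_{i\in\integer}a_ih_{k+i}\Big)_k\Big\|_\A\le\Big(\sum_{i\in\integer}(2^{-is}a_i)^\tau\Big)^{1/\tau}\|h\|_\A .
\end{equation}

The hyperbolic filling is needed only to define the spaces. For each $k\in\integer$ fix a maximal $2^{-k-1}$-separated set $(\xi_x)_{x\in X_k}$ in $Y$, and put $B(x):=B(\xi_x,2^{-k})$. Two distinct vertices $x\in X_k$ and $x'\in X_k\cup X_{k+1}$ whose balls meet form an edge $e=\{x,x'\}$ of level $|e|:=k$, and $B(e):=B(x)\cup B(x')$. By \eqref{eq:doubling}, the sets $B(e)$ of any one level have uniformly bounded overlap. For $f\in\locint(Y)$, let
\[
\delta_kf:=\sum_{e=\{x,x'\},\ |e|=k}|f_{B(x)}-f_{B(x')}|\,\chi_{B(e)}.
\]

\begin{definition}\label{de:spaces}
Let $D/(D+s)<p<\infty$.

(i) For $0<s<1$ and $0<q\le\infty$, the space $\db^s_{p,q}(Y)$ consists of the $f\in\locint(Y)$ for which the quasi-norm $\|(\delta_kf)_k\|_{\I^s_{p,q}(Y)}$ is finite.

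(ii) For $0<s<1$ and $D/(D+s)<q\le\infty$, the space $\df^s_{p,q}(Y)$ is defined in the same way with $\J^s_{p,q}(Y)$.

(iii) For $s=1$, the space $\dm^{1,p}(Y)$ consists of the measurable $f$ such that $|f(\xi)-f(\xi')|\le d(\xi,\xi')(h(\xi)+h(\xi'))$ for all $\xi\ne\xi'$ and some $h\colon Y\to[0,\infty]$ in $L^p$. The quasi-norm is $\inf\|h\|_{L^p}$.
\end{definition}

In \cite{SS} the $\ell^q$-sum in (ii) runs over single edges, which is equivalent by the bounded overlap. We call $(\dot A,\A)$ an \emph{admissible pair} on $Y$ if it is one of
\[
(\db^s_{p,q},\I^s_{p,q}),\qquad(\df^s_{p,q},\J^s_{p,q}),\qquad(\dm^{1,p},\J^1_{p,\infty})
\]
with indices as above. Our operators preserve constants, so it does not matter whether the constants are factored out of $\dot A$.

\begin{definition}
A sequence $g=(g_k)_{k\in\integer}$ of measurable functions $Y\to[0,\infty]$ is a \emph{gradient} of a measurable function $f\colon Y\to\mathbb C$ if
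\[
|f(\xi)-f(\xi')|\le g_k(\xi)+g_k(\xi')\quad\text{whenever } d(\xi,\xi')<2^{-k}.
\]
No exceptional set is allowed, but $g_k$ may be infinite. The \emph{oscillations} of $f\in\locint(Y)$ are the Borel functions
\[
\omega_kf(\xi):=\fint_{B(\xi,2^{-k})}|f-f_{B(\xi,2^{-k})}|\,dm,\qquad\xi\in Y.
\]
\end{definition}

By \eqref{eq:doubling}, $\fint_{B}|f-f_{B(\xi,2^{-k})}|\,dm\lesssim\omega_kf(\xi)$ for every ball $B\subset B(\xi,2^{-k})$ of radius comparable to $2^{-k}$. In particular,
\begin{equation}\label{eq:slow}
\omega_kf(\xi)\lesssim\omega_{k-1}f(\xi')\quad\text{if } d(\xi,\xi')<2^{-k}.
\end{equation}

The following description of the spaces does not involve traces. It is proved in Section \ref{se:gradientproof}.

\begin{proposition}\label{pr:gradient}
Let $(\dot A,\A)$ be admissible on $Y$. A measurable function $f$ belongs to $\dot A$ if and only if it has a gradient $g$ with $\|g\|_\A<\infty$. In that case $f\in\locint(Y)$ and
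\[
\|(\omega_kf)_k\|_\A\lesssim\|f\|_{\dot A}\approx\inf_g\|g\|_\A .
\]
\end{proposition}

Every passage between $\mu$ and $\nu$ goes through the next lemma.

\begin{lemma}\label{le:fubini}
If $h\ge0$ is measurable on $Z$ and $0<r\le16\diam F$, then
\[
\int_{\{\rho<r/2\}}h\,d\mu\ \lesssim\ r^\gamma\int_F\fint_{B(\eta,r)}h\,d\mu\,d\nu(\eta)\ \lesssim\ \int_{\{\rho<r\}}h\,d\mu .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{eq:codim}, the middle term is comparable to $\int_Zh\kappa\,d\mu$, where $\kappa(\xi):=\int_{B(\xi,r)}\nu(B(\eta,r))^{-1}d\nu(\eta)$. If $\rho(\xi)\ge r$, then $\kappa(\xi)=0$. Otherwise $B(\eta,r)\subset B(\xi,2r)\subset B(\eta,3r)$ for $\eta\in F\cap B(\xi,r)$, so
\[
\kappa(\xi)\approx\nu(B(\xi,r))/\nu(B(\xi,2r))\le1.
\]
If $\rho(\xi)<r/2$, then $B(\xi,r)$ contains a ball of radius $r/2$ centered in $F$, and the quotient is $\approx1$.
\end{proof}

\section{Traces of Besov spaces}

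We first construct the operators and estimate them pointwise. This part is common to all the theorems. The relevant scales are
\[
\Lambda:=\{j\in\integer:2^{-j}\le8\diam F\},
\]
so $\Lambda=\integer$ when $F$ is unbounded.

For $f\in\locint(Z)$, let $\tilde f(\xi):=\lim_{k\to\infty}f_{B(\xi,2^{-k})}$ where the limit exists, and $\tilde f(\xi):=0$ elsewhere. This Borel function equals $f$ $\mu$-almost everywhere, and equals $f$ everywhere if $f$ is continuous. We define $\res f:=\tilde f_{|F}$.

\begin{lemma}\label{le:trace}
Let $f\in\locint(Z)$ and
\[
G_k:=C\sum_{j\ge k-1}\omega_jf,\qquad G'_k:=C\sum_{j\ge k-1,\ j\in\Lambda}(\omega_jf)_{|F},
\]
where $C$ is a sufficiently large constant. Then $G$ is a gradient of $\tilde f$ on $Z$, and $G'$ is a gradient of $\res f$ on $F$. If $G_k(\xi)<\infty$ for some $k$, then $\fint_{B(\xi,r)}|f-\tilde f(\xi)|\,d\mu\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
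We have $|f_{B(\xi,2^{-j-1})}-f_{B(\xi,2^{-j})}|\lesssim\omega_jf(\xi)$. So if $G_k(\xi)<\infty$, the averages converge and
\[
\fint_{B(\xi,2^{-k})}|f-\tilde f(\xi)|\,d\mu\lesssim\sum_{j\ge k}\omega_jf(\xi).
\]
This gives the last claim. If $d(\xi,\xi')<2^{-k}$, then also $|f_{B(\xi,2^{-k})}-f_{B(\xi',2^{-k})}|\lesssim\omega_{k-1}f(\xi)$, so $G$ is a gradient of $\tilde f$. On $F$ we have $G'_k=G_k$ if $k-1\in\Lambda$. Otherwise $G'_k=G_{j_0+1}$ with $j_0:=\min\Lambda$, and this suffices because $\diam F<2^{-j_0-1}$.
\end{proof}

For $f\in\locint(F)$, define continuous functions on $Z$ by
\[
\ext_kf(\xi):=\frac{\int_Fw_{k,\xi}\,f\,d\nu}{\int_Fw_{k,\xi}\,d\nu},\qquad
w_{k,\xi}(\eta):=\phi\Big(\frac{d(\xi,\eta)}{\rho(\xi)+2^{-k}}\Big).
\]
Let $\ext f:=\lim_{k\to\infty}\ext_kf$ where the limit exists, and $\ext f:=0$ elsewhere. Off $F$ this is \eqref{eq:formula}. At the Lebesgue points of $f$ the limit is $f$, so $\ext f=f$ $\nu$-almost everywhere.

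To estimate $\ext f$, we transfer the oscillations of $f$ from $(F,d,\nu)$ to $Z$ by setting
\[
\Omega_j(\xi):=\inf\big\{\omega_{j-4}f(\eta):\eta\in F\cap B(\xi,2^{1-j})\big\}\quad\text{if } j\in\Lambda\text{ and }\rho(\xi)<2^{-j},
\]
and $\Omega_j(\xi):=0$ otherwise. The infimum is upper semicontinuous in $\xi$, so $\Omega_j$ is Borel. By definition,
\begin{equation}\label{eq:Omega}
\Omega_j\le\omega_{j-4}f(\eta)\quad\text{on } B(\eta,2^{1-j}),\text{ for every }\eta\in F.
\end{equation}

\begin{lemma}\label{le:extension}
Let $f\in\locint(F)$. For a sufficiently large constant $C$, the sequence
\begin{equation}\label{eq:g}
g_k:=C\sum_{j\in\integer}\min(1,2^{j-k})\,\Omega_j
\end{equation}
is a gradient of $\ext f$ on $Z$. The limit defining $\ext f$ exists wherever some $g_k$ is finite.
\end{lemma}

\begin{proof}
We claim that for $d(\xi,\xi')<2^{-k}$ and $l\in\{k,k+1\}$,
\begin{equation}\label{eq:step}
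|\ext_kf(\xi)-\ext_lf(\xi')|\lesssim h_k(\xi):=\sum_{j\le k}2^{j-k}\Omega_j(\xi).
\end{equation}
Write $t=\rho(\xi)+2^{-k}$, $t'=\rho(\xi')+2^{-l}$, $w=w_{k,\xi}$ and $w'=w_{l,\xi'}$. Then $|t-t'|\le2^{1-k}$ and $t/4\le t'\le2t$. Hence $w$ and $w'$ vanish outside $B(\xi,7t)$. Since $\phi$ is $1$-Lipschitz,
\[
|w-w'|\le\frac{7t\,|t-t'|}{tt'}+\frac{d(\xi,\xi')}{t'}\lesssim\frac{2^{-k}}t .
\]
Choose $j$ with $2^{-j-1}<t\le2^{-j}$, so that $j\le k$ and $\rho(\xi)<2^{-j}$. If $j\notin\Lambda$, then $t,t'>\diam F$. In this case $w=w'=1$ on $F$, and the left side of \eqref{eq:step} is zero.

If $j\in\Lambda$, take any $\eta\in F\cap B(\xi,2^{1-j})$ and put $B:=B(\eta,2^{4-j})\supset B(\xi,7t)$. Since $\rho(\xi)<t$, we have $w=1$ on a ball of $F$ of radius $t$. Thus $\int w\,d\nu\approx\nu(B)$, and likewise $\int w'\,d\nu\approx\nu(B)$. The number $c:=\ext_lf(\xi')$ therefore satisfies $|c-f_B|\lesssim\omega_{j-4}f(\eta)$. As $\int w'(f-c)\,d\nu=0$, we get
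\[
|\ext_kf(\xi)-c|=\frac{\big|\int(w-w')(f-c)\,d\nu\big|}{\int w\,d\nu}\lesssim2^{j-k}\fint_B|f-c|\,d\nu\lesssim2^{j-k}\omega_{j-4}f(\eta).
\]
Taking the infimum over $\eta$ proves \eqref{eq:step}.

Now $\sum_{n\ge k}h_n=2\sum_j\min(1,2^{j-k})\Omega_j$. Where this sum is finite, \eqref{eq:step} with $\xi'=\xi$ shows that $\ext_nf$ converges and that $|\ext f-\ext_kf|\lesssim\sum_{n\ge k}h_n$. Apply this at $\xi$ and at $\xi'$, and add \eqref{eq:step} with $l=k$.
\end{proof}

From now on $\sigma:=s-\gamma/p$, with $s=1$ in the Sobolev case. The lower bound for $p$ in the theorems says exactly that $\sigma>0$ and $p>\lambda/(\lambda+\sigma)$, and it implies $p>Q/(Q+s)$. Also $\sigma<1$, because $s<1$ or $\gamma>0$. So each of Theorems \ref{th:besov}, \ref{th:triebel} and \ref{th:sobolev} concerns an admissible pair $(\dot A,\A)$ on $Z$ and an admissible pair
\[
(\dot A',\A')=\big(\db^\sigma_{p,q'}(F),\I^\sigma_{p,q'}(F)\big),\qquad q'=q\ \text{ or }\ q'=p,
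\]
on $F$. Each of them reduces to two inequalities.

\begin{proposition}\label{pr:reduction}
With $g$ as in \eqref{eq:g}, suppose that
\begin{align}
\big\|\big((\omega_jf)_{|F}\big)_{j\in\Lambda}\big\|_{\A'}&\lesssim\|f\|_{\dot A}&&\text{for } f\in\dot A,\label{eq:R}\\
\|g\|_\A&\lesssim\|f\|_{\dot A'}&&\text{for } f\in\dot A'.\label{eq:E}
\end{align}
Then $\res\colon\dot A\to\dot A'$ and $\ext\colon\dot A'\to\dot A$ are bounded linear operators satisfying {\rm (i)} and {\rm (ii)}.
\end{proposition}

\begin{proof}
Let $f\in\dot A$. By \eqref{eq:R} and \eqref{eq:shift}, $\|G'\|_{\A'}\lesssim\|f\|_{\dot A}$. In particular $G_k<\infty$ $\nu$-almost everywhere for large $k$. Lemma \ref{le:trace} now gives (i), and hence the linearity of $\res$. Proposition \ref{pr:gradient} gives $\|\res f\|_{\dot A'}\lesssim\|f\|_{\dot A}$.

Let $f\in\dot A'$ and $u:=\ext f$. By \eqref{eq:E} and Lemma \ref{le:extension}, the limit defining $u$ exists $\mu$-almost everywhere, so $\ext$ is linear. Proposition \ref{pr:gradient} gives $\|u\|_{\dot A}\lesssim\|f\|_{\dot A'}$.

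To prove (ii), we measure the same gradient on $F$. There $\Omega_j\le\omega_{j-4}f$ by \eqref{eq:Omega}. Since $0<\sigma<1$, \eqref{eq:shift} and Proposition \ref{pr:gradient} give $\|g_{|F}\|_{\A'}\lesssim\|f\|_{\dot A'}$. So for $k\in\Lambda$, the gradient inequality and Lemma \ref{le:fubini} yield
\begin{equation}\label{eq:boundary}
\begin{split}
\int_F\fint_{B(\eta,2^{-k})}|u-u(\eta)|^p\,d\mu\,d\nu(\eta)
&\lesssim2^{k\gamma}\|g_k\|^p_{L^p(\mu)}+\|g_k\|^p_{L^p(\nu)}\\
&\lesssim2^{-k\sigma p}\|f\|^p_{\dot A'}.
\end{split}
\end{equation}
The right side is summable as $k\to\infty$, so the inner average tends to zero for $\nu$-almost every $\eta$. Combining this with (i) for $u$, we get, with $a:=\min(1,p)$,
\[
|\res u(\eta)-u(\eta)|^a\le\fint_{B(\eta,2^{-k})}\big(|u-\res u(\eta)|^a+|u-u(\eta)|^a\big)\,d\mu\longrightarrow0 .
\]
Hence $\res u=u=f$ $\nu$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:besov}]
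Let $j\in\Lambda$. For $f\in\db^s_{p,q}(Z)$, \eqref{eq:slow} and Lemma \ref{le:fubini} give
\[
\|\omega_jf\|^p_{L^p(\nu)}\lesssim\int_F\fint_{B(\eta,2^{-j})}(\omega_{j-1}f)^p\,d\mu\,d\nu(\eta)\lesssim2^{j\gamma}\|\omega_{j-1}f\|^p_{L^p(\mu)}.
\]
With Proposition \ref{pr:gradient}, this gives \eqref{eq:R}. For $f\in\db^\sigma_{p,q}(F)$, Lemma \ref{le:fubini} and \eqref{eq:Omega} give
\[
\|\Omega_j\|^p_{L^p(\mu)}\lesssim2^{-j\gamma}\int_F\fint_{B(\eta,2^{1-j})}\Omega_j^p\,d\mu\,d\nu(\eta)\le2^{-j\gamma}\|\omega_{j-4}f\|^p_{L^p(\nu)}.
\]
Thus $\|\Omega\|_{\I^s_{p,q}(Z)}\lesssim\|f\|_{\db^\sigma_{p,q}(F)}$ by Proposition \ref{pr:gradient}. Since $0<s<1$, \eqref{eq:E} follows from \eqref{eq:shift}.
\end{proof}

\section{Traces of Triebel-Lizorkin and Sobolev spaces}

In this section $\gamma>0$. We repeat the last two estimates with a power of $\rho$ inserted in the averages. The next lemma shows that this costs only a constant, and in return the different scales can be summed pointwise.

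\begin{lemma}\label{le:weight}
We have $\mu(F)=0$, and for $\eta\in F$ and $0<r\le16\diam F$,
\[
\fint_{B(\eta,r)}(\rho/r)^{-\gamma/2}\,d\mu\lesssim1,\qquad\fint_{B(\eta,r)}(\rho/r)^{\gamma/2}\,d\mu\gtrsim1 .
\]
\end{lemma}

\begin{proof}
For $0<\epsilon\le1/2$, Lemma \ref{le:fubini} with radius $2\epsilon r$ and $h=\chi_{B(\eta,r)}$ gives
\[
\mu\big(B(\eta,r)\cap\{\rho<\epsilon r\}\big)\lesssim(\epsilon r)^\gamma\nu(B(\eta,2r))\lesssim\epsilon^\gamma\mu(B(\eta,r)).
\]
So $\mu(F)=0$, and summing over $\epsilon=2^{-i}$ gives the first estimate. The second follows from the first by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:triebel} and \ref{th:sobolev}]
Here $\A=\J^s_{p,q}(Z)$, with $(s,q)=(1,\infty)$ in the Sobolev case, and $\A'=\I^\sigma_{p,p}(F)$. Put $v_j:=(2^j\rho)^{\gamma/2}\chi_{\{\rho<2^{-j}\}}$. At each point the nonzero $v_j$ form a geometric sequence bounded by $1$, so
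\begin{equation}\label{eq:geometric}
\sum_{j\in\integer}v_j^a\lesssim1\quad\text{for each fixed } a>0.
\end{equation}

To prove \eqref{eq:R}, let $f\in\dot A$ and $H:=\sup_j2^{js}\omega_jf$. By Proposition \ref{pr:gradient}, $\|H\|_{L^p(\mu)}\lesssim\|f\|_{\dot A}$. For $j\in\Lambda$ and $\eta\in F$, \eqref{eq:slow} shows that $2^{js}\omega_jf(\eta)\lesssim H$ on $B(\eta,2^{-j})$. So by Lemma \ref{le:weight},
\[
\big(2^{js}\omega_jf(\eta)\big)^p\lesssim\fint_{B(\eta,2^{-j})}H^pv_j\,d\mu .
\]
Integrating in $\eta$ and using Lemma \ref{le:fubini} and \eqref{eq:geometric}, we obtain
\[
\sum_{j\in\Lambda}2^{j\sigma p}\|\omega_jf\|^p_{L^p(\nu)}\lesssim\int_ZH^p\sum_jv_j\,d\mu\lesssim\|f\|^p_{\dot A}.
\]

To prove \eqref{eq:E}, let $f\in\dot A'$ and put $S:=\sum_j(2^{js}\Omega_j)^p(2^j\rho)^{-\gamma/2}$ on $Z\setminus F$. Lemma \ref{le:fubini} and \eqref{eq:Omega}, followed by Lemma \ref{le:weight} and Proposition \ref{pr:gradient}, give
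\[
\int_ZS\,d\mu\lesssim\sum_{j\in\Lambda}2^{j\sigma p}\int_F\omega_{j-4}f(\eta)^p\fint_{B(\eta,2^{1-j})}(2^j\rho)^{-\gamma/2}\,d\mu\,d\nu(\eta)\lesssim\|f\|^p_{\dot A'}.
\]
Since $2^{js}\Omega_j\le(v_jS)^{1/p}$ off $F$, \eqref{eq:geometric} shows that
\[
\|\Omega\|_{\J^s_{p,b}(Z)}\lesssim\|f\|_{\dot A'}\quad\text{for each fixed } b\in(0,\infty].
\]
If $s<1$, take $b=q$ and apply \eqref{eq:shift}. If $s=1$, take $b=1$ and note that $\sup_k2^kg_k\le C\sum_j2^j\Omega_j$. In both cases \eqref{eq:E} follows, and Proposition \ref{pr:reduction} completes the proof.
\end{proof}

\section{Traces of non-homogeneous function spaces}

Let $(\psi_x)_{x\in X_0}$ be a Lipschitz partition of unity on $Y$ with $\psi_x\ge0$ vanishing outside $B(x)$. Put $Tf:=\sum_{x\in X_0}f_{B(x)}\psi_x$ and $\delta^+f:=(\delta_kf)_{k\ge0}$. The spaces of \cite{SS} are defined as follows.

\begin{definition}
Let $(\dot A,\A)$ be admissible on $Y$. In the Besov and Triebel-Lizorkin cases, the non-homogeneous space $A$ consists of the $f\in\locint(Y)$ for which $\|f\|_A:=\|Tf\|_{L^p}+\|\delta^+f\|_\A$ is finite. In the Sobolev case, $A=M^{1,p}:=L^p\cap\dm^{1,p}$, with the sum of the two quasi-norms.
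\end{definition}

The next statement is \cite[Proposition 5.2]{SS}. Gradients give a quick proof of it.

\begin{proposition}\label{pr:nonhom}
In all cases, $\|f\|_A\approx\|f\|_{L^p}+\|f\|_{\dot A}$.
\end{proposition}

\begin{proof}
Only the first two cases need proof. By \eqref{eq:chain} below, $|f-Tf|\le\sum_{j\ge0}\delta_jf$ almost everywhere. The $L^p$ quasi-norm of this sum is $\lesssim\|\delta^+f\|_\A$, so
\[
\|f\|_A\approx\|f\|_{L^p}+\|\delta^+f\|_\A\le\|f\|_{L^p}+\|f\|_{\dot A}.
\]
Conversely, take the gradient \eqref{eq:chaingradient} below and replace its terms with $k\le0$ by $|f|$. The result is again a gradient of $f$, and by \eqref{eq:shift} its $\A$-norm is $\lesssim\|f\|_{L^p}+\|\delta^+f\|_\A$. Now apply Proposition \ref{pr:gradient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonhom}]
Let $A$ and $A'$ be the non-homogeneous versions of $\dot A$ and $\dot A'$. Fix $k$ with $k-1\in\Lambda$. The constants below may depend on $k$.

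Let $f\in A$. By Lemma \ref{le:trace}, $|\res f(\eta)|\le|\tilde f|+G_k+G_k(\eta)$ on $B(\eta,2^{-k})$. Average the $p$th power over this ball and integrate in $\eta$. By Lemma \ref{le:fubini}, Proposition \ref{pr:gradient} and \eqref{eq:R},
\[
\|\res f\|_{L^p(\nu)}\lesssim\|f\|_{L^p(\mu)}+\|G_k\|_{L^p(\mu)}+\|G_k\|_{L^p(\nu)}\lesssim\|f\|_A .
\]
By Proposition \ref{pr:nonhom} and the homogeneous theorems, $\res\colon A\to A'$ is bounded and satisfies (i).

Let $f\in A'$, $u:=\ext f$ and $N:=\{\rho<2^{-k-1}\}$. Since $u=f$ $\nu$-almost everywhere, Lemma \ref{le:fubini} and \eqref{eq:boundary} give
\[
\int_N|u|^p\,d\mu\lesssim\int_F\fint_{B(\eta,2^{-k})}|u|^p\,d\mu\,d\nu(\eta)\lesssim\|f\|^p_{L^p(\nu)}+\|f\|^p_{\dot A'}.
\]
The Lipschitz function $\psi:=\phi(2^{k+3}\rho)$ equals $1$ near $F$ and vanishes off $N$. We take $\ext^*f:=\psi u$ as the extension. Then $\res(\ext^*f)=\res u=f$ and $\|\ext^*f\|_{L^p(\mu)}\lesssim\|f\|_{A'}$.

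If $(\psi u)(\xi)\ne(\psi u)(\xi')$, then one of the two points, say $\xi$, lies in $N$, and
\[
|(\psi u)(\xi)-(\psi u)(\xi')|\le|u(\xi)-u(\xi')|+|\psi(\xi)-\psi(\xi')|\,|u(\xi)|.
\]
So $\big(g_l+C\min(1,2^{-l})|u|\chi_N\big)_{l\in\integer}$ is a gradient of $\ext^*f$. The sequence $(2^{ls}\min(1,2^{-l}))_l$ is in $\ell^q$, both for $0<s<1$ and for $(s,q)=(1,\infty)$. Together with \eqref{eq:E}, this bounds the $\A$-norm of the gradient by a constant times $\|f\|_{A'}$. Propositions \ref{pr:gradient} and \ref{pr:nonhom} give $\|\ext^*f\|_A\lesssim\|f\|_{A'}$.
\end{proof}

\section{Appendix}

\subsection{The assumptions on $Z$ and $F$}\label{se:regularity}

Suppose, as in \cite[Section 6.1]{SS}, only that $\mu$ satisfies \eqref{eq:doubling} with $D=Q$, and that a Borel regular measure $\nu$ on $F$ satisfies \eqref{eq:codim} for $r<\diam F$, with some $\gamma\in[0,Q)$. A bounded $F$ is covered by boundedly many balls of radius $\frac12\diam F$ centered in $F$, all of comparable $\mu$-measure. So, whether or not $F$ is bounded,
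\[
\nu(B(\eta,r))\approx\bar r^{-\gamma}\mu(B(\eta,\bar r)),\qquad\bar r:=\min(r,\diam F).
\]
This gives \eqref{eq:codim} as stated, and \eqref{eq:doubling} for $\nu$ with $D=\lambda:=Q-\gamma$. All four theorems therefore hold in this setting, including the Lebesgue point statement in (i), with $\gamma>0$ in place of porosity.

It remains to check that porosity implies $\gamma>0$. Suppose that $\gamma=0$ and fix $\eta\in F$. Lemma \ref{le:fubini} gives $\nu(B(\eta,1))\lesssim\mu(B(\eta,2)\cap\{\rho<r\})$ for all small $r$. Since $F$ is closed, letting $r\to0$ shows that $\mu(F)>0$. Hence $F$ has a point of density, which by \eqref{eq:doubling} is impossible for a porous set.

\subsection{Proof of Proposition \ref{pr:gradient}}\label{se:gradientproof}

\emph{Step 1: constructing a gradient.} If $h$ is as in Definition \ref{de:spaces} (iii), then $(2^{-k}h)_k$ is a gradient of $f$. Conversely, if $g$ is a gradient, then $h=2\sup_k2^kg_k$ is as in that definition. So $\|f\|_{\dot A}\approx\inf_g\|g\|_\A$ in the Sobolev case.

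In the other cases, let $f\in\locint(Y)$, let $\xi$ be a Lebesgue point, and suppose that $\xi\in B(x)$ with $x\in X_k$. Choose $x_j\in X_j$ for $j\ge k$ so that $x_k=x$ and $\xi\in B(x_j)$. Consecutive vertices form edges and $f_{B(x_j)}\to f(\xi)$, so
\begin{equation}\label{eq:chain}
|f(\xi)-f_{B(x)}|\le\sum_{j\ge k}\delta_jf(\xi).
\end{equation}
Any two points at distance less than $2^{-k}$ lie in a common ball $B(x)$ with $x\in X_{k-1}$. Therefore
\begin{equation}\label{eq:chaingradient}
g_k:=\sum_{j\ge k-1}\delta_jf,
\end{equation}
redefined as $\infty$ off the Lebesgue points, is a gradient of $f$. By \eqref{eq:shift}, $\|g\|_\A\lesssim\|f\|_{\dot A}$.

\smallskip
\emph{Step 2: a gradient controls the oscillations.} We prove a Sobolev-Poincar\'e inequality of the kind found in \cite[Theorem 8.7]{H2} and \cite[Lemma 2.1]{GKZ}. Fix $\theta$ with $D/(D+s)<\theta<\min(1,p)$, and with $\theta<q$ if $\A=\J^s_{p,q}$. Then $\beta:=D(1/\theta-1)<s$. Let $g$ be a gradient of $f$ with $\|g\|_\A<\infty$, and put $\Gamma_j:=g_{j-2}+g_{j-3}$.

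Fix a ball $B$ of radius $2^{-k}$, and let $2B$ be its concentric double. For each $j\ge k$, cover $B$ by finitely many balls $B_i$ of radius $2^{-j}$, centered in $B$ and with bounded overlap. For $j=k$, use $B$ alone. Split $B$ into disjoint Borel sets $U_i\subset B_i$, and pick $\zeta_i\in B_i$ with $\Gamma_j(\zeta_i)^\theta\le\fint_{B_i}\Gamma_j^\theta\,dm$. Define $\pi_j\colon B\to Y$ by $\pi_j:=\zeta_i$ on $U_i$. Since $m(B_i)\gtrsim2^{(k-j)D}m(B)$ and $\ell^\theta\subset\ell^1$,
\begin{align*}
\fint_B\Gamma_j\circ\pi_j\,dm&\le\frac1{m(B)}\sum_im(B_i)^{1-1/\theta}\Big(\int_{B_i}\Gamma_j^\theta\,dm\Big)^{1/\theta}\\
&\lesssim2^{(j-k)\beta}\Big(\fint_{2B}\Gamma_j^\theta\,dm\Big)^{1/\theta}=:c_j .
\end{align*}
As $\|\Gamma_j\|_{L^p}\lesssim2^{-js}\|g\|_\A$ and $\beta<s$, H\"older's inequality shows that $\sum_{j\ge k}c_j<\infty$. In particular, both $\Gamma_j$ and $\Gamma_j\circ\pi_j$ tend to zero almost everywhere on $B$.

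The map $\pi_j$ moves points by less than $2^{1-j}$, so the gradient inequality with index $j-2$ gives
\[
|f-f\circ\pi_j|\le\Gamma_j+\Gamma_j\circ\pi_j,\qquad|f\circ\pi_j-f\circ\pi_{j+1}|\le\Gamma_j\circ\pi_j+\Gamma_{j+1}\circ\pi_{j+1}.
\]
By the first inequality, $f\circ\pi_j\to f$ almost everywhere on $B$. Since $f\circ\pi_k$ is a constant $c$, the second gives $\fint_B|f-c|\,dm\lesssim\sum_{j\ge k}c_j$. Hence $f\in\locint(Y)$ and
\[
\omega_kf\lesssim\sum_{j\ge k}2^{(j-k)\beta}\big(\mathcal M(\Gamma_j^\theta)\big)^{1/\theta}.
\]
Now apply \eqref{eq:shift} and the boundedness of $\mathcal M$ on $L^{p/\theta}$, or on $L^{p/\theta}(\ell^{q/\theta})$ if $\A=\J^s_{p,q}$. This gives $\|(\omega_kf)_k\|_\A\lesssim\|g\|_\A$.

\smallskip
\emph{Step 3: conclusion.} If $|e|=k$ and $\xi\in B(e)$, then $B(e)\subset B(\xi,2^{2-k})$. By the bounded overlap, $\delta_kf\lesssim\omega_{k-2}f$. So in the Besov and Triebel-Lizorkin cases, $\|f\|_{\dot A}\lesssim\|(\omega_kf)_k\|_\A$. Together with Steps 1 and 2, this proves the proposition. \qed

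\end{document}
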